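\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof for the Hamilton-Waterloo Problem\\ on Complete Equipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equipartite Hamilton-Waterloo problem is to split $K_{(v:m)}$, the complete multipartite graph with $m$ parts of size $v$, into $s$ copies of one $2$-factor and $r$ copies of another. Keranen and Pastine solved it for $m$ odd, $s,r\neq 1$, and a large family of uniform and non-uniform $2$-factors. We give a short proof of their theorem. Their constructions are all replaced by one matrix over an abelian group, obtained from an exchange argument of M.~Hall, and one kind of edge switch. The proof also covers cycle lengths divisible by $4$, and we apply this to complete graphs.
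\end{abstract}

\section{Introduction}

Ringel's Oberwolfach problem of 1967 concerns a series of dinners at round tables, during which each two guests should be neighbors exactly once. In graph terms, a complete graph is to be decomposed into copies of a given $2$-factor, with a $1$-factor left over if the order is even. The uniform case, in which all cycles have one length, is settled for complete graphs \cite{AH,ASSW,HS,RW} and for complete equipartite graphs of even degree \cite{Liu}. In the Hamilton-Waterloo problem two $2$-factors are given, along with the number of times each must be used.

Keranen and Pastine \cite{KP} studied this problem on $K_{(v:m)}$ with $m$ odd. Their main result \cite[Theorem 9.1]{KP} is Theorem \ref{main} below. Most of their proof goes into decomposing the graph $C_{(v:n)}$ obtained by blowing up an $n$-cycle. They develop a product of multipartite graphs, give twelve base graphs on parts of size $4$, construct separate bijections for four combinations of cycle lengths, and settle one remaining case by tables.

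Later work on $C_{(v:n)}$ uses matrices whose columns are permutations of a group, and whose row sums determine the cycle lengths. In this way Burgess, Danziger and Traetta treated several cycle lengths for odd $v$ \cite{BDT19}, and, with the help of Hamilton decompositions of Cayley graphs, the two lengths $n$ and $vn$ for even $v$ \cite{BDT18}. The work closest to ours is by Burgess, Danziger, Pastine and Traetta \cite{BDPT}. They combine a theorem of M.~Hall \cite{Hall} with complete mappings to obtain an even number of factors of each of two lengths $xn$ and $yn$. For odd numbers of factors they turn to generalized dihedral groups and a case analysis. This needs parts of size $4xy$, whereas Theorem \ref{main} calls for size $2xy$ when $x$ is even. In another direction, the probabilistic theorem of Kang, Methuku and Oviedo \cite{KMO} handles arbitrary $2$-factors when $m\geq5$ and $vm$ is sufficiently large.

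The aim of this paper is to prove the whole theorem with one construction. The use of Hall's theorem over an abelian group is taken from \cite{BDPT}, and the row sums $d,-d$ and $d,d,-2d$ already appear in \cite{BDT18,KP}. These sums fail only when $d$ has even order. Our contribution is to observe that Hall's argument, applied directly to the matrix, leaves one column free, and that a switch of edges in this column repairs the failure. Neither complete mappings nor non-abelian groups are then needed. Multiples of $4$ need no separate treatment. (The statement of \cite[Theorem 9.1]{KP} allows such cycle lengths, but the constructions there do not produce them.)

We include Hall's argument in full. The proof quotes only the two classical results stated in the next section. Both are also used in \cite{KP}, and both are special cases of Theorem \ref{main} in which only one cycle length occurs.

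\section{Basic Definitions and Results}

Throughout, $n$ is the length of a cycle, so $n\geq3$. The numbers $s$ and $r$ are non-negative integers. A \emph{$C_n$-factor} is a $2$-factor whose cycles all have length $n$.

\begin{definition}
The graph $G[v]$ is obtained from $G$ by replacing each vertex with a \emph{part} of $v$ independent vertices, and each edge with all the edges between the two corresponding parts. We write $K_{(v:m)}=K_m[v]$ and $C_{(v:n)}=C_n[v]$. Thus $C_{(w:n)}[u]=C_{(wu:n)}$.
\end{definition}

\begin{definition}
Given $v$, $n$ and divisors $a_1,\ldots,a_p$ of $v$, let $F(a_1,\ldots,a_p)$ be the disjoint union, over $1\leq i\leq p$, of $v/a_i$ cycles of length $a_in$.
\end{definition}

\begin{theorem}[\cite{ASSW,RW}]\label{OP}
If $m$ is odd and $n$ divides $m$, then $K_m$ decomposes into $\frac{m-1}{2}$ $C_n$-factors.
\end{theorem}

\begin{theorem}[\cite{BSP}]\label{MOLS}
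A pair of orthogonal Latin squares exists for every order $w\notin\{2,6\}$.
\end{theorem}

The second theorem has a standard consequence, which \cite{KP} adapts from \cite{BHR}.

\begin{lemma}\label{latin}
If $n$ is odd and $w\notin\{2,6\}$, then $C_{(w:n)}$ decomposes into $w$ $C_n$-factors.
\end{lemma}
\begin{proof}
Let $L$ and $L'$ be orthogonal Latin squares of order $w$. To the cell $(i,j)$ assign the cycle that meets the $n$ parts, in order, in the vertices $i,j,\ldots,i,j,L(i,j)$. Each edge lies in exactly one of these cycles. The $w$ cells on which $L'$ takes a given value have distinct $i$, distinct $j$ and distinct $L(i,j)$, so their cycles form a $C_n$-factor.
\end{proof}

\section{From $C_{(v:n)}$ to $G[v]$}

Decompositions of $C_{(v:n)}$ are assembled in the usual way; compare \cite[Section 5]{KP}.

\begin{lemma}\label{blow}
Let $0\leq s_1,\ldots,s_k\leq v$ have sum $s$. Suppose that:
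\begin{itemize}
\item $G$ decomposes into $k$ $C_n$-factors with $p$ cycles each;
\item for all $1\leq i\leq p$ and $1\leq t\leq k$, the graph $C_{(v:n)}$ decomposes into $s_t$ $C_{a_in}$-factors and $v-s_t$ $C_{b_in}$-factors.
\end{itemize}
Then $G[v]$ decomposes into $s$ copies of $F(a_1,\ldots,a_p)$ and $kv-s$ copies of $F(b_1,\ldots,b_p)$.
\end{lemma}
\begin{proof}
The $t$-th factor of $G$ becomes $p$ disjoint copies of $C_{(v:n)}$ spanning $G[v]$. Decompose the $i$-th copy as in the hypothesis. Uniting factors, one from each copy, gives $s_t$ copies of $F(a_1,\ldots,a_p)$ and $v-s_t$ copies of $F(b_1,\ldots,b_p)$.
\end{proof}

\begin{lemma}\label{split}
Let $v\geq3$ and $s+r=kv$ with $s,r\neq1$. Then $s=s_1+\cdots+s_k$ for integers $0\leq s_t\leq v$ such that no $s_t$ is $1$ and, if $v\geq5$, no $s_t$ is $v-1$.
\end{lemma}
\begin{proof}
Start with terms that are all $0$ or $v$, with at most one exception. If the exception is $1$, then some term is $v$, since $s\neq1$. Replace $v,1$ with $v-2,3$ if $v\geq5$, and with $v-1,2$ otherwise. If the exception is $v-1$ and $v\geq5$, then some term is $0$, since $r\neq1$. Replace $v-1,0$ with $v-3,2$.
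\end{proof}

\section{Decompositions of complete cyclic multipartite graphs}

We begin with Hall's theorem \cite{Hall} in matrix form. The proof is a version of his exchange argument.

\begin{lemma}\label{hall}
Let $A$ be an abelian group of order $v$ whose elements sum to $0$, and let $\delta_1,\ldots,\delta_v\in A$ sum to $0$. Then there is a $v\times n$ matrix whose columns are permutations of $A$ and whose row sums are $\delta_1,\ldots,\delta_v$. Its first column can be any permutation of $A$.
\end{lemma}
\begin{proof}
Take the given first column, and fill the others with arbitrary permutations of $A$. We claim that, given two rows, we can rearrange the last two columns so that a chosen one of the two rows has any desired sum, while the remaining $v-2$ rows keep their sums. The claim lets us correct the first $v-1$ rows one at a time, each at the expense of the last row. The last row is then correct too, because all the entries sum to $0$.

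To prove the claim, label the chosen row $1$ and the other given row $0$. Let $(p_i,q_i)$ be the last two entries of row $i$, and let $e$ be the value wanted for $p_1+q_1$. Put $c=e-p_0-p_1$, and define a permutation $\rho$ of the rows by
\[
q_{\rho(i)}=p_i+c.
\]
Let $k\geq1$ be least with $\rho^k(1)\in\{0,1\}$. Label the remaining rows so that $\rho(i)=i+1$ for $1\leq i<k$; then $\rho(k)\in\{0,1\}$. For $1\leq i\leq k$ give row $i$ the entries $(p_{i-1},q_{\rho(i)})$, and give row $0$ the two entries left over, $(p_k,q_{1-\rho(k)})$. Both columns are still permutations of $A$. For $1\leq i\leq k$ the new entries of row $i$ sum to $p_{i-1}+p_i+c$. This is $e$ if $i=1$, and it is $q_{\rho(i-1)}+p_i=q_i+p_i$ if $2\leq i\leq k$.
\end{proof}

Put $v^*=v$ if $v$ is odd, and $v^*=v/2$ if $4$ divides $v$.

\begin{theorem}\label{cyclic}
Let $v\not\equiv2\pmod4$, and let $a_1,\ldots,a_v$ be divisors of $v^*$ among which no value greater than $1$ occurs exactly once. Then $C_{(v:n)}$ decomposes into $v$ factors, the $i$-th of which is a $C_{a_in}$-factor.
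\end{theorem}
\begin{proof}
Let $A=\Z_{v^*}$ if $v$ is odd, and $A=\Z_{v^*}\times\Z_2$ otherwise. In the second case write $d$ for $(d,0)$, and put $\epsilon=(0,1)$. The elements of $A$ sum to $0$, since $A$ has either no involutions or three with sum $0$, and the other non-zero elements cancel in pairs.

\emph{The matrix.} Divide the indices $1,\ldots,v$ into blocks on which $a_i$ has a constant value $a$, using singletons if $a=1$, and pairs and triples if $a>1$. With $d=v^*/a$, which has order $a$ in $A$, prescribe the row sums
\[
0\ \text{ on a singleton},\qquad d,\,-d\ \text{ on a pair},\qquad d,\,d,\,-2d\ \text{ on a triple}.
\]
Call a triple \emph{even} if $a$ is even; this can happen only when $4$ divides $v$. Give each even triple its own coset $\{h,h+\epsilon\}$, out of the $v/2$ available, and choose a first column in which the last two rows of that triple have the entries $h$ and $h+\epsilon$. Complete the matrix by Lemma \ref{hall}.

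\emph{The factors.} Take $A\times\Z_n$ as the vertex set of $C_{(v:n)}$. A row $(c_1,\ldots,c_n)$ defines the $2$-factor that joins $(g,j-1)$ to $(g+c_j,j)$ for all $g\in A$ and $1\leq j\leq n$. These factors decompose $C_{(v:n)}$, because each column is a permutation of $A$. Following a factor once around the parts, from part $0$ back to part $0$, gives a permutation of $A$, its \emph{return map}. An orbit of length $a$ corresponds to a cycle of length $an$. Here the return map adds the row sum. Since $-2d$ has order $a$ when $a$ is odd, every factor is as required except the third of each even triple.

\emph{The switch.} Consider an even triple. Then $2d$ divides $v^*$, and we put
\[
S=\{0,1,\ldots,2d-1\}\times\Z_2\subseteq A.
\]
For every $g\in S$, let the second and third factors of the triple trade their edges from $(g,0)$ to part $1$. These edges end at $(g+h,1)$ and $(g+h+\epsilon,1)$. As $S+\epsilon=S$, each factor still has a perfect matching between parts $0$ and $1$. The return maps still add $d$ and $-2d$, respectively, but now also add $\epsilon$ whenever the argument lies in $S$.

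In the second factor the first coordinate has period $a$, and exactly two steps of a period start in $S$. The two copies of $\epsilon$ cancel, so every orbit has length $a$. In the third factor the first coordinate has period $a/2$, and exactly one step of a period starts in $S$. A period therefore adds $\epsilon$, and again every orbit has length $a$. Both factors are now $C_{an}$-factors, and no other factor has changed. Switching in each even triple completes the proof.
\end{proof}

\begin{example}
We decompose $C_{(8:3)}=K_{(8:3)}$ into three $C_{12}$-factors and five $C_3$-factors. Write $ij$ for $(i,j)\in\Z_4\times\Z_2$. A suitable matrix, displayed transposed, is
\[
\begin{array}{c|ccc|ccccc}
\text{column }1&10&00&01&11&20&21&30&31\\
\text{column }2&00&01&11&10&30&20&21&31\\
\text{column }3&00&11&10&21&30&01&31&20\\ \hline
\text{row sum}&10&10&20&00&00&00&00&00
\end{array}
\]
After the switch on $S=\{00,01,10,11\}$, the second and third return maps are
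\[
(00\ \ 11\ \ 20\ \ 30)(01\ \ 10\ \ 21\ \ 31)\quad\text{and}\quad(00\ \ 21\ \ 01\ \ 20)(10\ \ 31\ \ 11\ \ 30).
\]
Row sums in this group cannot give the decomposition by themselves, since no three elements of order $4$ sum to $0$.
\end{example}

\begin{corollary}\label{general}
Let $v\not\equiv2\pmod4$, and let $a_1,\ldots,a_p,b_1,\ldots,b_p$ divide $v^*$. Suppose that $G$ decomposes into $k$ $C_n$-factors with $p$ cycles each, and that $s+r=kv$ with $s,r\neq1$. Then $G[v]$ decomposes into $s$ copies of $F(a_1,\ldots,a_p)$ and $r$ copies of $F(b_1,\ldots,b_p)$.
\end{corollary}
\begin{proof}
The case $v=1$ is the hypothesis on $G$. If $v\in\{3,4\}$, then every $a_i$ and $b_i$ is $1$ or $v^*$. Sorting the two lists does not change the two $2$-factors. After doing so, and interchanging the roles of the two factors if necessary, we may assume in this case that $b_i\in\{1,a_i\}$ for all $i$.

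Take $s_1,\ldots,s_k$ from Lemma \ref{split}. In the list of $s_t$ copies of $a_i$ and $v-s_t$ copies of $b_i$, no value greater than $1$ occurs exactly once. So Theorem \ref{cyclic} provides the decompositions needed in Lemma \ref{blow}.
\end{proof}

\section{Main Result}

We can now prove the theorem of Keranen and Pastine.

\begin{theorem}[{\cite[Theorem 9.1]{KP}}]\label{main}
Let $m=pn$ be odd, and let $s+r=v\frac{m-1}{2}$ with $s,r\neq1$. For $1\leq i\leq p$ let $x_i,y_i,z_i,w_i$ be positive integers for which:
\begin{itemize}
\item $z_i$ is coprime to $x_i$ and to $y_i$;
\item $w_i\notin\{2,6\}$;
\item at most one of $x_i,y_i,z_i$ is even;
\item $v=x_iy_iz_iw_i$ if $x_iy_iz_i$ is odd, and $v=2x_iy_iz_iw_i$ otherwise.
\end{itemize}
Then $K_{(v:m)}$ decomposes into $s$ copies of $F(x_1z_1,\ldots,x_pz_p)$ and $r$ copies of $F(y_1z_1,\ldots,y_pz_p)$.
\end{theorem}
\begin{proof}
Put $a_i=x_iz_i$, $b_i=y_iz_i$ and $u_i=x_iy_iz_i$, so that $a_i$ and $b_i$ divide $u_i$. By Theorem \ref{OP}, $K_m$ decomposes into $\frac{m-1}{2}$ $C_n$-factors with $p$ cycles each.

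If $v\not\equiv2\pmod4$, then every $u_i$ divides $v^*$, and the result is Corollary \ref{general} with $G=K_m$.

If $v\equiv2\pmod4$, then every $u_i$ is odd and $v=u_iw_i$. Hence $w_i\equiv2\pmod4$, and so $v\geq w_i\geq10$. By Lemma \ref{latin} we may apply Corollary \ref{general} to $C_{(w_i:n)}[u_i]=C_{(v:n)}$, with the constant lists $a_i,\ldots,a_i$ and $b_i,\ldots,b_i$. It decomposes $C_{(v:n)}$ into $s'$ $C_{a_in}$-factors and $v-s'$ $C_{b_in}$-factors for every $0\leq s'\leq v$ other than $1$ and $v-1$. Lemmas \ref{split} and \ref{blow}, with $G=K_m$, finish the proof.
\end{proof}

The first and third conditions were not used, so they may be dropped.

\section{Applications}

Corollary \ref{general} also gives decompositions of complete graphs. For this we need two cases of the uniform Oberwolfach problem; see \cite[Theorems 1.1 and 1.2]{BDPT} for the full statements. If $h>12$ is even and $x\geq3$ divides $h$, then $K_h$ decomposes into $C_x$-factors and a $1$-factor \cite{AH,ASSW,HS}. If $n,t\geq3$ are odd, then $K_{(n:t)}$ decomposes into $C_n$-factors \cite{Liu}.

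\begin{corollary}
Let $x$ and $y$ have different parities, with $n=\gcd(x,y)\geq3$ and $\ell=\lcm(x,y)>6$. Let $t\geq3$ be odd, and let $s+r=\ell t-1$ with $s,r\neq1$. Then $K_{2\ell t}$ decomposes into $s$ $C_x$-factors, $r$ $C_y$-factors and a $1$-factor.
\end{corollary}
\begin{proof}
By symmetry assume $s\geq r$, so that $s-(\ell-1)\geq(\ell+1)/2>1$. Decompose $t$ disjoint copies of $K_{2\ell}$ into $\ell-1$ $C_x$-factors and a $1$-factor. The remaining edges form $K_{(n:t)}[v]$, where $v=2\ell/n$ is divisible by $4$. Both $x/n$ and $y/n$ divide $v^*=\ell/n$. By Corollary \ref{general}, this graph decomposes into $s-(\ell-1)$ $C_x$-factors and $r$ $C_y$-factors.
\end{proof}

The order $2\ell t$ is not a multiple of $4\ell$, so these cases lie outside the main theorem of \cite{BDPT}.

\end{document}
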